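\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\bf The Poisson Multiplication Formula\\ without Integrability Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, from the kernels alone and with no side condition, when a product of $m\geq2$ multiple Poisson integrals is square-integrable, and we compute its chaos expansion. This removes Condition A-(loc) from a theorem of Cristofaro and Peccati (2025). The criterion extends to every $L^p$, $1\le p<\infty$, with two-sided bounds. The proofs rest on a {\em division inequality}, by which finite moments pass from a product to its subproducts, and on a diagram formula with cut-offs whose integrals always converge. We also answer two questions of Surgailis (1984): the absolute values can be dropped from his sufficient condition, but the classical diagram integrals can diverge for a square-integrable product of three factors.
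\end{abstract}

\section{Introduction}

\subsection{Overview}

The aim of this paper is to decide when a product of {\bf multiple Wiener--It\^o integrals} with respect to a {\bf Poisson measure} is square-integrable, and to give the corresponding {\bf multiplication formula}, assuming only what is needed to define the factors. The question goes back to Surgailis \cite{Sur}. It is delicate because Poisson chaoses, unlike Gaussian ones, are not hypercontractive.

Sufficient conditions appear in \cite{Sur,DTGS}, and related moment formulae in \cite{LPST,ST}. D\"obler and Peccati \cite{DP} settled the case of two factors. For more factors, the strongest result we know of is due to Cristofaro and Peccati \cite{CP}. They characterize square-integrability through expectations of add-one costs, and they express these expectations in terms of the kernels under an additional hypothesis, {\bf Condition A-(loc)}. Our main result, Theorem \ref{t:main}, needs no such hypothesis and covers all exponents $p\geq1$. Theorem \ref{t:classical} shows that the classical formula has to be modified in order to reach this generality.

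We write $[m]:=\{1,\dots,m\}$. The notation $A\asymp B$ means $C^{-1}B\le A\le CB$, where both sides may be infinite. The letter $C$ denotes constants depending only on the exponent $p$ and on the total order $K$ defined below.

\subsection{The problem}

Let $\eta$ be a Poisson measure on a measurable space $(\Z,\mathscr Z)$, with $\sigma$-finite intensity $\mu$. To treat all chaoses at once, we use the space of finite tuples
\[
\Gamma:=\bigsqcup_{q\geq0}\Z^q,\qquad\text{with the measure}\qquad dx:=\sum_{q\geq0}\frac{\mu^q}{q!}.
\]
The empty tuple $\emptyset$ has mass one. We write $|x|$ for the length of $x$ and $x+y$ for concatenation. Subtuples $v\subset x$ are selected by their indices, so that $x$ has $2^{|x|}$ of them; unions and differences of subtuples are understood in the same way. A tuple is identified with the sum of its Dirac masses. The {\bf iterated add-one cost} of a function $F$ of configurations is
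\[
D_xF(\xi):=\sum_{v\subset x}(-1)^{|x\setminus v|}F(\xi+v).
\]
A {\bf kernel} is a symmetric measurable function on $\Gamma$. Let $\cK_k$ be the space of kernels in $L^2(\Gamma)$ that vanish for $|x|>k$. For $a\in\cK_k$ we set $I(a):=\sum_q I_q(a|_{\Z^q})/q!$, where $I_q$ is the multiple Wiener--It\^o integral of order $q$. Thus $I(\cK_k)$ is the sum of the Wiener chaoses of orders $0,\dots,k$.

\medskip
\noindent{\bf Problem A.} {\em Let $m\geq2$, and let $F_i=I(a_i)$, $a_i\in\cK_{k_i}$, $i\in[m]$, be non-constant. Set
\[
\Phi:=F_1\cdots F_m,\qquad K:=k_1+\dots+k_m.
\]
Decide from $a_1,\dots,a_m$ whether $\Phi\in L^2(\P)$ and, if so, compute the kernel of $\Phi$.}
\medskip

We call {\bf pure} the case $F_i=I_{k_i}(f_i)$, in which $a_i=k_i!f_i$ on $\Z^{k_i}$ and $a_i=0$ elsewhere.

\subsection{Existing results and main contributions}

A {\bf cover} of $z+u$ is a family $w=(w_1,\dots,w_m)$ of subtuples whose union is $z+u$. We write $a_w:=\prod_i a_i(w_i)$, and we let $y(w)$ be the subtuple of those points {\em of $u$} that lie in exactly one $w_i$. The classical multiplication formula reads $\Phi=I(h)$, where
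\begin{equation}\label{e:h}
h(z):=\int_\Gamma\ \sum_{\substack{w\text{ cover of }z+u\\ y(w)=\emptyset}}a_w\ du .
\end{equation}
Only $|z+u|\le K$ contributes. Fixing $|z|$, $|u|$ and the index sets of the $w_i$ singles out one integral $z\mapsto\int a_w\,du$, called a {\bf diagram}. We say that it {\bf converges} if it converges absolutely for a.e.\ $z$. In the pure case, the symmetrized diagrams are constant multiples of the functions $H(\sigma,A;f_1,\dots,f_m)$ of \cite{CP}, and $h|_{\Z^q}/q!$ is the kernel denoted there by $h_q$.

For two factors, \eqref{e:h} is the usual sum of contractions
\begin{equation}\label{e:diamond}
(a\diamond b)(z):=\sum_{z'\cup z''=z}\int_\Gamma a(z'+u)\,b(z''+u)\,du,
\end{equation}
which converges for square-integrable $a,b$ by the Cauchy--Schwarz inequality.

Surgailis \cite[Proposition 3.1]{Sur} proved, in the pure case, that $\Phi=I(h)$ if all diagrams of $|f_1|,\dots,|f_m|$ are square-integrable. He raised the following questions; see \cite[Remark 1.5]{CP} and \cite[Introduction and Conjecture 4.9]{DTGS}.
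\begin{itemize}
\item[\bf (Q1)] Is it enough that the symmetrized diagrams of $f_1,\dots,f_m$ be well defined and square-integrable?
\item[\bf (Q2)] Does $\Phi\in L^2(\P)$ by itself imply the formula $\Phi=I(h)$?
\end{itemize}
Both answers are positive for $m=2$ \cite{DP}. For general $m$, Condition A-(loc) \cite[Definition 4.8]{CP} requires that
\begin{equation}\label{e:aloc}
\int_\Gamma\ \sum_{w\text{ cover of }z+u}|a_w|\,du<\infty\qquad\text{for a.e. }z\neq\emptyset.
\end{equation}
This involves all covers, including those absent from \eqref{e:h}, and it forces $f_i\in L^1(\mu^{k_i})$.

\begin{theorem}[\bf Theorem 1.6 in \cite{CP}]\label{t:CP}
In the pure case, $\Phi\in L^2(\P)$ if and only if $\E[D_z\Phi]$ exists a.e.\ and is square-integrable on $\Z^q$ for $q=1,\dots,K-1$. Under Condition A-(loc), this is equivalent to the square-integrability of $h$ on the same spaces, and $h$ then agrees on them with the kernel of $\Phi$.
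\end{theorem}

We now define a modification of \eqref{e:h} that always makes sense. For $x\in\Gamma$ and integers $R\geq1$, set
\begin{equation}\label{e:s}
s(x):=\Big(\sum_{i=1}^m\int_\Gamma a_i(x+y)^2\,dy\Big)^{1/2},\qquad S(x):=\max_{v\subset x}s(v),\qquad \chi_R:=\one_{\{S\le R\}},
\end{equation}
and
\begin{equation}\label{e:hR}
h^R(z):=\int_\Gamma\ \sum_{w\text{ cover of }z+u}a_w\;D_{y(w)}\chi_R\big((z+u)\setminus y(w)\big)\,du .
\end{equation}
The covers with $y(w)=\emptyset$ give the classical diagrams, cut off by $\chi_R$. The other covers give {\bf counterterms}, which would vanish if $\chi_R$ were constant. By Lemma \ref{l:conv}, every integral in \eqref{e:hR} converges absolutely. The function $S$ is a.e.\ finite, and we put
\[
h^\sharp(z):=h^{\lceil S(z)\rceil}(z).
\]

Finally, for a measurable $b$ on $\Z^q$ and $J\subset[q]$, let $\|b\|_{p,J}$ be obtained by taking first the $L^2$ norm in the variables outside $J$, and then the $L^p$ norm in the variables in $J$. Set
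\[
\tn{b}_p:=\max_J\|b\|_{p,J}\quad(p\geq2),\qquad
\tn{b}_p:=\inf\Big\{\sum_J\|b_J\|_{p,J}:\ b=\sum_Jb_J\Big\}\quad(1\le p<2).
\]
For a kernel vanishing for $|x|>K$, we add these norms over $q=0,\dots,K$. In particular, $\tn{b}_2\asymp\|b\|_{L^2(\Gamma)}$.

\begin{theorem}\label{t:main}
Consider the setting of {\bf Problem A}, with no further assumption.

\smallskip
\noindent\underline{\bf Part I.} The following properties are equivalent:
\begin{itemize}
\item[\bf (i)] $\Phi\in L^2(\P)$;
\item[\bf (ii)] $\prod_{i\in J}F_i\in L^2(\P)$ for every $J\subset[m]$;
\item[\bf (iii)] starting from $g_1:=a_1$, the kernels $g_j:=g_{j-1}\diamond a_j$ belong to $L^2(\Gamma)$, successively for $j=2,\dots,m$;
\item[\bf (iv)] $h^\sharp\in L^2(\Gamma)$.
\end{itemize}
When they hold, $\Phi=I(g_m)$, and $h^R\to g_m$ a.e.\ and in $L^2(\Gamma)$ as $R\to\infty$.

\smallskip
\noindent\underline{\bf Part II.} For every $p\in[1,\infty)$,
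\begin{equation}\label{e:twosided}
\|\Phi\|_{L^p(\P)}\asymp\tn{h^\sharp}_p .
\end{equation}
If $\Phi\in L^1(\P)$, then $\E[D_z\Phi]=\lim_Rh^R(z)$ for a.e.\ $z$. In particular, $\E[\Phi]=\lim_Rh^R(\emptyset)$.
\end{theorem}

The next statement answers {\bf (Q1)} and {\bf (Q2)}.

\begin{theorem}\label{t:classical}
\begin{itemize}
\item[\bf (a)] If $\Phi\in L^2(\P)$ and the diagrams with $z\neq\emptyset$ converge, then $h$ is the kernel of $\Phi$ on $\Gamma\setminus\{\emptyset\}$. If the diagrams with $z=\emptyset$ also converge, then $\E[\Phi]=h(\emptyset)$.
\item[\bf (b)] In the pure case, if the diagrams with $z\ne\emptyset$ converge and their symmetrizations are square-integrable, then $\Phi\in L^2(\P)$, so that {\bf (a)} applies.
\item[\bf (c)] There are three multiple integrals, with kernels in $L^1\cap L^2$, whose product is in $L^2(\P)$ although the integrand of \eqref{e:h} is not integrable for $z$ in a subset of $\Z$ of positive measure. In particular, some diagram with $|z|=1$ does not converge.
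\end{itemize}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Conditions {\bf (iii)} and {\bf (iv)} each involve finitely many absolutely convergent deterministic integrals, and no limit. By Theorem \ref{t:classical}{\bf (c)}, neither can be replaced by the requirement that $h$ be well defined and square-integrable. By \cite{DP}, three is the least number of factors for which this obstruction occurs.
\item The case $p=1$ of \eqref{e:twosided} characterizes $\Phi\in L^1(\P)$ in terms of the kernels. According to \cite[Remark 1.7]{CP}, not even necessary conditions were known. The analogue of {\bf (i)}$\Leftrightarrow${\bf (ii)} holds for every $p>0$, by Theorem \ref{t:division}.
\item Remark \ref{r:recover} recovers the second assertion of Theorem \ref{t:CP}. If the diagrams merely converge, then Part I and Lemma \ref{l:assoc} show that $\Phi\in L^2(\P)$ if and only if the functions \eqref{e:h} of all the partial products $F_1\cdots F_j$ are square-integrable. We do not decide whether $j=m$ alone suffices in that statement.
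\end{enumerate}
\end{remark}

\begin{example}[Single integrals]
For nonzero $f_1,\dots,f_m\in L^2(\mu)$, write $f_J:=\prod_{i\in J}f_i$. Then
\[
I_1(f_1)\cdots I_1(f_m)\in L^2(\P)\iff f_J\in L^2(\mu)\text{ for all }\emptyset\ne J\subset[m].
\]
Indeed, each diagram is a tensor product of functions $f_J$, multiplied by integrals $\int f_J\,d\mu$ with $|J|\geq2$. By Cauchy--Schwarz, these integrals converge as soon as $f_J\in L^2(\mu)$ for all nonempty $J\ne[m]$. Sufficiency thus follows from Theorem \ref{t:classical}{\bf (b)}. For necessity, {\bf (ii)} and induction on $m$ deal with $J\neq[m]$. Theorem \ref{t:classical}{\bf (a)} then shows that $h|_\Z\in L^2(\mu)$, and $h|_\Z-f_{[m]}$ is a linear combination of the other $f_J$.
\end{example}

\subsection{Plan of the paper}

Section \ref{s:prelim} collects basic facts. Section \ref{s:division} proves the division inequality, and Section \ref{s:cutoff} studies the kernels $h^R$. Theorem \ref{t:main} is proved in Section \ref{s:criterion}, and Theorem \ref{t:classical} in Section \ref{s:classical}.

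\section{Preliminary notions}\label{s:prelim}

We refer to \cite[Chapters 4, 12 and 18]{LP} for the Poisson calculus, and to \cite{KKO} for its formulation on spaces of finite configurations. As usual, we may assume that $\eta$ is a countable sum of Dirac masses. Sums over $x\subset\eta$ run over the finite sets of its points. For $B\in\mathscr Z$, we write $\eta_B$ for the restriction of $\eta$ to $B$, and $\Gamma_B$ for the set of tuples with all their points in $B$.

For nonnegative or integrable $\phi$, symmetric in each tuple, the {\bf sum--integral identity} and the {\bf Mecke formula} state that
\begin{align}
\int\sum_{v\subset x}\phi(v,x\setminus v)\,dx&=\iint\phi(v,y)\,dv\,dy,\label{e:sumint}\\
\E\sum_{x\subset\eta}\phi(x,\eta)&=\int\E\,\phi(x,\eta+x)\,dx.\label{e:mecke}
\end{align}
By \eqref{e:mecke}, an almost sure property of $\eta$ is also an almost sure property of $\eta+x$ for a.e.\ $x$. We use this without further mention. We also have the algebraic identities
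\begin{equation}\label{e:moebius}
F(\xi+x)=\sum_{v\subset x}D_vF(\xi),\qquad D_z(FG)=\sum_{z'\cup z''=z}D_{z'}F\,D_{z''}G.
\end{equation}
For $a,b\in\cK_k$, one has $\E[I(a)I(b)]=\int ab\,dx$ and $D_xI(a)=I(a(x+\cdot))$ for a.e.\ $x$. Hence
\[
\E[D_xI(a)]=a(x),\qquad \E\big[D_z\big(I(a)I(b)\big)\big]=(a\diamond b)(z).
\]
In view of the last identity, the following is the case $m=p=2$ of \cite[Theorem 5.1]{CP}. The pure case is \cite[Theorem 2.2]{DP}.

\begin{proposition}\label{p:two}
Let $a,b\in\cK_k$. Then $I(a)I(b)\in L^2(\P)$ if and only if $a\diamond b\in L^2(\Gamma)$, and in this case $I(a)I(b)=I(a\diamond b)$.
\end{proposition}

Write $U(g):=\sum_{x\subset\eta}g(x)$. If $\mu(B)<\infty$ and $a\in\cK_k$ vanishes outside $\Gamma_B$, the pathwise expression of multiple integrals \cite[(12.12) and Proposition 12.9]{LP} reads
\begin{equation}\label{e:pathwise}
I(a)=U(\check a),\qquad \check a(x)=\int(-1)^{|y|}a(x+y)\,dy,\qquad a(z)=\int\check a(z+v)\,dv.
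\end{equation}
The map $a\mapsto\check a$ is a bijection of this class of kernels, and also of its subclass of bounded kernels. We call the latter {\bf elementary}.

Let $\cP_d$ be the space of {\bf polynomial functionals} of degree at most $d$, that is, of a.s.\ finite $F=F(\eta)$ such that $D_xF=0$ a.s.\ for a.e.\ $x$ with $|x|>d$. This space is closed under a.s.\ limits and contains $I(\cK_d)$. By \eqref{e:moebius}, $\cP_d\cP_e\subset\cP_{d+e}$, so that $\Phi\in\cP_K$.

An element $F$ of $\cP_0$ is constant, by the Poincar\'e inequality \cite[Theorem 18.7]{LP} applied to $\arctan F$. Therefore every nonzero polynomial functional $F$ has a {\bf leading kernel} $\ell$: if $k$ is minimal with $F\in\cP_k$, then $D_xF=\ell(x)$ a.s.\ for a.e.\ $x\in\Z^k$, where $\ell$ is deterministic and not a.e.\ zero.

\begin{lemma}\label{l:shift}
Let $0<\mu(B)<\infty$, $p>0$ and $d,n\geq0$. There is $c<\infty$ such that
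\[
\int_{B^n}\E|F(\eta+x)|^p\,\mu^n(dx)\le c\,\E|F|^p\qquad\text{for all }F\in\cP_d.
\]
\end{lemma}

\begin{proof}
Let $X_1,X_2,\dots$ be independent of $\eta$ and i.i.d.\ with law $\mu|_B/\mu(B)$. Put
\[
e_j:=\E|F(\eta_{B^c}+(X_1,\dots,X_j))|^p,\qquad \pi_j:=\P(\eta(B)=j)>0.
\]
Then $\E|F|^p=\sum_j\pi_je_j$, and the integral in the statement equals $\mu(B)^n\sum_j\pi_je_{j+n}$. Since $\pi_0>0$, we have $D_vF(\eta_{B^c})=0$ a.s.\ for a.e.\ $v$ with $|v|>d$. By \eqref{e:moebius}, the variable defining $e_j$ is thus a sum of at most $(1+j)^d$ differences of order at most $d$. Hence $e_j\le c'(1+j)^{d(p+1)}(e_0+\dots+e_d)$, where $c'$ depends only on $d$ and $p$. The claim follows, because $\eta(B)$ has all moments.
\end{proof}

In particular, $\E[D_xF]$ is defined for a.e.\ $x$ whenever $F\in\cP_d\cap L^1(\P)$.

\section{A division inequality}\label{s:division}

A nonzero polynomial functional may vanish with probability close to one. Nevertheless, multiplying by it cannot improve the integrability of another polynomial functional.

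\begin{theorem}[\bf Division inequality]\label{t:division}
Let $G$ be a nonzero polynomial functional, $p\in(0,\infty)$ and $d\geq0$. There is $c=c(G,p,d)<\infty$ such that
\[
\E|F|^p\le c\,\E|FG|^p\qquad\text{for all }F\in\cP_d.
\]
\end{theorem}

We will recover $F(\eta)$ by interpolation from larger configurations at which $G$ is not small. The tool is the classical box inequality, in the spirit of Erd\H os \cite{Erd}. Its use for small-ball estimates follows the decoupling argument of Costello, Tao and Vu \cite{CTV}. A {\bf transversal} of an array $(x_{j,i})_{j\in[k],\,i\in[N]}$ is a tuple $(x_{1,i_1},\dots,x_{k,i_k})$.

\begin{lemma}\label{l:box}
Let the entries of a $k\times N$ array be i.i.d.\ with law $\nu$. The probability that all transversals lie in a given measurable set $A$ is at least $\nu^k(A)^{N^k}$.
\end{lemma}

\begin{proof}
Start with one entry in each row, and enlarge the rows to $N$ entries one at a time. Conditioning on the other rows and applying Jensen's inequality, we see that the probability after each step is at least the $N$th power of the probability before it.
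\end{proof}

\begin{proof}[Proof of Theorem \ref{t:division}]
Let $\ell$ be the leading kernel of $G$, of order $k$. The case $k=0$ is trivial, so let $k\geq1$. Changing the sign of $G$ if necessary, choose $\delta>0$ and $B$ of finite measure such that $A:=\{v\in B^k:\ell(v)\geq2^k\delta\}$ has positive measure. Fix $N$ with
\begin{equation}\label{e:N}
2^{d+1}(k/N)^{2^{-k}}<1,
\end{equation}
and put $n:=(d+1)kN$. View $x\in B^n$ as $d+1$ arrays $x^0,\dots,x^d$ of size $k\times N$. Let $A^*$ be the set of those $x$ for which all transversals of all these arrays lie in $A$. By Lemma \ref{l:box}, $\mu^n(A^*)>0$.

For a.e.\ pair $(\eta,x)$ with $x\in A^*$, the following holds. We have $D_vF(\eta)=0$ for all $v\subset x$ with $|v|>d$, and $D_vG(\eta+v')=\ell(v)$ for all disjoint $v,v'\subset x$ with $|v|=k$. Fix such a pair. For $t\in[N]^k$, let $x^r(t)$ consist of the points $x^r_{j,i}$ with $i\le t_j$. Given $r$ and $v'\subset x\setminus x^r$, consider
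\[
Q:=\big\{t\in[N]^k:\ |G(\eta+v'+x^r(t))|<\delta\big\}.
\]
Suppose that $t_j<t'_j$ for all $j$. The alternating sum of $G(\eta+v'+x^r(\cdot))$ over the $2^k$ points of $\prod_j\{t_j,t'_j\}$ telescopes to the sum of $\ell$ over the transversals with $t_j<i_j\le t'_j$. It is therefore at least $2^k\delta$, and these $2^k$ points cannot all lie in $Q$.

Apply Lemma \ref{l:box} to a $k\times2$ array with entries uniform on $[N]$. All its transversals can lie in $Q$ only if some row has two equal entries. Hence $(|Q|/N^k)^{2^k}\le k/N$.

Now choose $t^0,\dots,t^d$ independently and uniformly in $[N]^k$, and put $x_J:=\sum_{r\in J}x^r(t^r)$ for $J\subset\{0,\dots,d\}$. If $J\neq\emptyset$, pick $r\in J$ and condition on the other choices. This shows that $|G(\eta+x_J)|<\delta$ with probability at most $(k/N)^{2^{-k}}$. By \eqref{e:N}, some choice gives $|G(\eta+x_J)|\geq\delta$ for all $J\ne\emptyset$.

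Each $v\subset x$ with $|v|\le d$ misses one of the $d+1$ arrays, so \eqref{e:moebius} yields $\sum_J(-1)^{|J|}F(\eta+x_J)=0$. Consequently,
\[
|F(\eta)|\le\sum_{J\neq\emptyset}|F(\eta+x_J)|\le\delta^{-1}\sum_{v\subset x}|(FG)(\eta+v)|.
\]
Take $p$th powers and expectations, integrate over $x\in A^*$, and apply Lemma \ref{l:shift} to $FG\in\cP_{d+k}$.
\end{proof}

\section{Cut-off representation of products}\label{s:cutoff}

Truncating a kernel according to the size of its sections is a familiar device; see e.g.\ \cite{KS}. What we need here is a truncation that preserves the values of $\Phi$ on a large event, and with them all cancellations between the factors.

\subsection{Convergence of the integrals}

By \eqref{e:sumint}, the function $s$ in \eqref{e:s} satisfies
\begin{equation}\label{e:sections}
\int s(x+y)^2\,dy=\sum_i\int2^{|y|}a_i(x+y)^2\,dy\le2^Ks(x)^2\qquad\text{for every }x.
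\end{equation}
Taking $x=\emptyset$ shows that $s\in L^2(\Gamma)$. Hence $S<\infty$ a.e.

\begin{lemma}\label{l:chi}
For all $x,y$, one has $|D_y\chi_R(x)|\le2^{|y|}\chi_R(x)$. Moreover:
\begin{itemize}
\item[\rm (a)] if $n\geq0$ and $|x|+|v|+n\le K$, then $\mu^n\{y:D_{v+y}\chi_R(x)\neq0\}\le C$;
\item[\rm (b)] if $n\geq1$, $|x|+n\le K$ and $S(x)\le R$, then $\mu^n\{y:D_y\chi_R(x)\neq0\}\le CS(x)^2/R^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The first bound holds because $\chi_R$ cannot increase when points are added. We prove (a) and (b) by induction on $n$. For $n=0$, (a) is trivial. For $n\geq1$, (a) follows from (b) and the first bound, since $D_{v+y}\chi_R(x)=\sum_{v'\subset v}\pm D_y\chi_R(x+v')$.

To prove (b), suppose that $D_y\chi_R(x)\ne0$. Then $S(x+y)>R$, so $s(x'+v)>R$ for some $x'\subset x$ and some nonempty $v\subset y$. For each choice of indices, \eqref{e:sections} and Markov's inequality bound the measure of the set of such $v$ by $CS(x)^2/R^2$. Given $v$, the remaining points $y\setminus v$ range over a set of measure at most $C$, by (a) for $n-|v|$.
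\end{proof}

\begin{lemma}\label{l:conv}
Let $\bar h^R$ be defined as in \eqref{e:hR}, with each summand replaced by its absolute value. Then $\bar h^R$ is finite everywhere, vanishes on $\{S>R\}$ and belongs to $\cK_K$.
\end{lemma}

\begin{proof}
The vanishing on $\{S>R\}$ follows from the first bound in Lemma \ref{l:chi}. Put $\tau:=s\chi_R$, with $\infty\cdot0=0$. By \eqref{e:sections}, $\tau$ and the $L^2(\mu^n)$ norms of all its sections are bounded by $\kappa:=(K!2^K)^{1/2}R$.

Fix the lengths and the index sets of a cover, and write $y:=y(w)$, $x:=(z+u)\setminus y$ and $x_i:=w_i\cap x$. The factors $a_i(w_i)$ depend on disjoint groups of the variables $y$. By Cauchy--Schwarz and Lemma \ref{l:chi},
\[
\int|a_w|\,|D_y\chi_R(x)|\,\mu^{|y|}(dy)\le C\prod_{i=1}^m\tau(x_i).
\]
Let $\Pi_0:=1$, and let $\Pi_j$ be the integral of $\tau(x_1)\cdots\tau(x_j)$ over those variables of $u\setminus y$ that do not occur in $x_{j+1},\dots,x_m$. Here integrals are taken with respect to powers of $\mu$. Then $\Pi_j=\int\Pi_{j-1}\tau(x_j)\,d\beta$, where $\beta$ lists the variables of $u\setminus y$ whose last occurrence is in $x_j$. Each of them occurs at least twice, so it is an argument of $\Pi_{j-1}$. If $\gamma$ lists the variables whose first occurrence is in $x_j$, then
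\[
\int\Pi_j^2\,d\gamma\le\int\Pi_{j-1}^2\,d\beta\ \iint\tau(x_j)^2\,d\beta\,d\gamma\le\kappa^2\int\Pi_{j-1}^2\,d\beta.
\]
Integrating over the other variables gives $\|\Pi_j\|_2\le\kappa\|\Pi_{j-1}\|_2$. Thus $\Pi_m$, which is a function of $z$, satisfies $\|\Pi_m\|_2\le\kappa^m$. The same argument with $z$ frozen gives $\Pi_m(z)\le\kappa^m$ for every $z$.
\end{proof}

\subsection{A local identity}

Put $S(\eta):=\sup_{x\subset\eta}s(x)$ and $\Omega_R:=\{S(\eta)\le R\}$. These events increase with $R$, and \eqref{e:mecke} gives $\P(\Omega_R^c)\le R^{-2}\int s^2\,dx\to0$. Define
\[
T_Rb(z):=\int b(z+y)\,D_y\chi_R(z)\,dy.
\]
For $b\in\cK_K$, Lemma \ref{l:chi} gives $|T_Rb(z)|\le C\chi_R(z)\|b(z+\cdot)\|_{L^2(\Gamma)}$. By \eqref{e:sumint}, $T_R$ is therefore bounded on $\cK_K$.

\begin{proposition}\label{p:local}
Let $b\in\cK_K$. Almost surely on $\Omega_R$, one has $I(h^R)=\Phi$ and $I(T_Rb)=I(b)$.
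\end{proposition}

\begin{proof}
Let $\mu(B)<\infty$. Replace each $a_i$ by $a_i\one_{\Gamma_B}$, {\em keeping the original $\chi_R$}. By \eqref{e:pathwise}, the new product equals $U(g)$, where
\[
g(x):=\sum_{x_1\cup\dots\cup x_m=x}\ \prod_i\check a_i(x_i).
\]
On $\Omega_R$ we have $U(g)=U(g\chi_R)$. Since $\int_{\Gamma_B}|a_i(x+y)|\,dy\le e^{\mu(B)/2}s(x)$, the kernel $g\chi_R$ is elementary and the integrals below converge absolutely. By \eqref{e:pathwise} again, $U(g\chi_R)$ has the kernel
\[
z\mapsto\int\chi_R(z+v)\sum_{x_1\cup\dots\cup x_m=z+v}\ \prod_i\Big(\int(-1)^{|y_i|}a_i(x_i+y_i)\,dy_i\Big)\,dv.
\]
Use \eqref{e:sumint} to merge $v,y_1,\dots,y_m$ into one tuple $u$, and put $w_i:=x_i+y_i$ and $y':=y_1+\dots+y_m$. Then $w$ runs over the covers of $z+u$, and $y'$ over the subtuples of $y(w)$. The coefficient of $a_w$ is
\[
\sum_{y'\subset y(w)}(-1)^{|y'|}\chi_R\big((z+u)\setminus y'\big)=D_{y(w)}\chi_R\big((z+u)\setminus y(w)\big).
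\]
This proves the first identity for the restricted kernels. Let $B\uparrow\Z$ along a sequence. Each factor converges in $L^2(\P)$, and the kernels \eqref{e:hR} converge in $L^2(\Gamma)$, by Lemma \ref{l:conv} and dominated convergence. The first identity follows.

For elementary $b$, the second identity is the same computation with a single factor. It extends to $\cK_K$ by continuity of $T_R$.
\end{proof}

\begin{lemma}[\bf Uniqueness]\label{l:unique}
Let $F\in\cP_K\cap L^1(\P)$. If $F=0$ a.s.\ on $\Omega_R$, and $\E[D_xF]=0$ a.e.\ on $\{S>R\}$, then $F=0$.
\end{lemma}

\begin{proof}
Let $S(x)\le R$. We first show that $\P(S(\eta+x)\le R)>0$. By \eqref{e:mecke},
\[
\P\big(S(\eta_{B^c}+x)>R\big)\le R^{-2}\sum_{x'\subset x}\int_{\Gamma_{B^c}\setminus\{\emptyset\}}s(x'+v)^2\,dv.
\]
By \eqref{e:sections} and dominated convergence, this is less than one for some $B$ of finite measure. The claim follows, because $\{\eta(B)=0\}$ has positive probability and is independent of $\eta_{B^c}$.

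Suppose now that $F\ne0$, with leading kernel $\ell$. By assumption, $\ell=0$ a.e.\ on $\{S>R\}$. For a.e.\ $x$ with $S(x)\le R$, all the terms $F(\eta+v)$ of $D_xF$ vanish a.s.\ on $\{S(\eta+x)\le R\}$. Since $D_xF=\ell(x)$ is deterministic, $\ell(x)=0$ there too, a contradiction.
\end{proof}

\section{A general criterion (and proof of Theorem \ref{t:main})}\label{s:criterion}

\subsection{Norm estimates}

Throughout this section, $1\le p<\infty$. Let $\cK^p$ be the space of kernels that vanish for $|x|>K$ and satisfy $\tn{b}_p<\infty$. It is a Banach space whose norm is monotone in $|b|$. It embeds continuously in $L^1(\Gamma_B)$ when $\mu(B)<\infty$, and the elementary kernels are dense in it.

The next statement is a Poisson version of known estimates for $U$-statistics, due to Gin\'e, Lata\l a and Zinn \cite{GLZ} for $p\geq2$ and to Rzeszut \cite{Rz} for $p<2$; see also \cite{Dir,AK} for Poisson integrals. We include a proof of the form that we need.

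\begin{proposition}\label{p:iso}
The map $F\mapsto b$, where $b(x):=\E[D_xF]$, is a bijection from $\cP_K\cap L^p(\P)$ onto $\cK^p$, and $\|F\|_p\asymp\tn{b}_p$.
\end{proposition}

\begin{proof}
{\em Step 1: square functions.} Let $\mu(B)<\infty$ and $1\le k\le K$. Let $\eta_j,\eta'_j$, $j\in[k]$, be independent Poisson measures with intensity $\mu|_B/k$. Then $\zeta_j:=\eta_j+\eta_j'$ has intensity $\lambda:=2\mu|_B/k$. For measurable $b$ on $B^k$, put $W(b):=(\int b^2\,d\zeta_1\cdots d\zeta_k)^{1/2}$. We claim that, for bounded $b$,
\begin{equation}\label{e:W}
\|W(b)\|_p\asymp\tn{b}_p.
\end{equation}
Let $r:=p/2$ and $\phi\geq0$. If $r\geq1$, Rosenthal's inequality gives $\E[\zeta_j(\phi)^r]\asymp\lambda(\phi)^r+\lambda(\phi^r)$. Applying it successively to $\zeta_1,\dots,\zeta_k$ proves \eqref{e:W} for $p\geq2$, even for unbounded $b$.

If $r<1$, concavity and subadditivity give $\E[\zeta_j(\phi)^r]\le\min\{\lambda(\phi)^r,\lambda(\phi^r)\}$. Hence $\|W(b)\|_p\le C\|b\|_{p,J}$ for every $J$ and every measurable $b$. Since $W$ is subadditive, $\|W(b)\|_p\le C\tn{b}_p$.

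For the converse when $p<2$, let $p'$ be the conjugate exponent. By the Hahn--Banach theorem and the duality of mixed-norm spaces \cite{BP}, $\tn{b}_p=\int bg\,d\mu^k$ for some $g$ on $B^k$ with $\tn{g}_{p'}\le1$. If $p>1$, then
\[
\int|bg|\,d\lambda^k\le\E[W(b)W(g)]\le\|W(b)\|_p\|W(g)\|_{p'}\le C\|W(b)\|_p.
\]
If $p=1$, let $W_x(g)$ be $W(g)$ computed from the measures $\zeta_j+\delta_{x_j}$. For a.e.\ $x$,
\[
\E[W_x(g)^2]=\sum_{J\subset[k]}\int g(x_J,\cdot)^2\,d\lambda^{k-|J|}\le C.
\]
So $\P(W_x(g)\le C')\geq1/2$ for some $C'$ depending only on $K$. By the Mecke formula,
\[
\frac12\int|bg|\,d\lambda^k\le\E\Big[\one_{\{W(g)\le C'\}}\int|bg|\,d\zeta_1\cdots d\zeta_k\Big]\le C'\,\E[W(b)].
\]
This proves \eqref{e:W}.

{\em Step 2: elementary kernels.} Let $a\in\cK_k$ be bounded and supported in $\Gamma_B$, and put
\[
b:=a|_{\Z^k},\qquad V:=\int b\,d(\eta_1-\eta_1')\cdots d(\eta_k-\eta_k').
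\]
Given the $\zeta_j$, the points carry independent symmetric signs. The multiple Khintchine inequality thus gives $\|V\|_p\asymp\|W(b)\|_p$.

Realize $\eta_B$ as $\eta_1+\dots+\eta_k$. Given $\eta_B$, its points are assigned to the $\eta_j$ independently and uniformly. By \eqref{e:pathwise}, $\E[V\,|\,\eta_B]=k^{-k}I_k(b)$, and hence $\|I_k(b)\|_p\le C\tn{b}_p$.

Next, evaluate $I(a)=U(\check a)$ at the $2^k$ configurations $\tilde\eta_1+\dots+\tilde\eta_k$, $\tilde\eta_j\in\{\eta_j,\eta'_j\}$, and take the alternating sum. Only the tuples with one point from each $\tilde\eta_j$ survive, so the result is $V$. Hence $\tn{b}_p\le C\|I(a)\|_p$. Subtracting $I_k(b)/k!$ and iterating, we obtain $\|I(a)\|_p\asymp\tn{a}_p$.

{\em Step 3: extension.} By Lemma \ref{l:shift}, the map in the statement is continuous from the Banach space $\cP_K\cap L^p(\P)$ into each $L^1(\Gamma_B)$. In view of Step 2, it remains to show that the variables $I(a)$ with elementary $a\in\cK_K$ are dense in $\cP_K\cap L^p(\P)$.

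For $F$ in this space, $\E[F\,|\,\eta_B]\to F$ in $L^p(\P)$ as $B\uparrow\Z$. By \eqref{e:moebius}, $\E[F\,|\,\eta_B]=U(g)$ with $g(v):=\one_{\Gamma_B}(v)\,\E[D_vF(\eta_{B^c})]$. This kernel vanishes a.e.\ for $|v|>K$. It lies in $L^p(\Gamma_B)$, since the numbers $e_j$ in the proof of Lemma \ref{l:shift} are finite. Conditioning on $\eta(B)$ shows that $U$ is bounded from such kernels, with the $L^p$ norm, into $L^p(\P)$. Truncating $g$ and using \eqref{e:pathwise} concludes the proof.
\end{proof}

The inverse map does not depend on $p$ and extends $I$. We denote it by $I$ as well. For a kernel $b$ vanishing for $|x|>K$, possibly with infinite values, set
\[
M_Rb(z):=\int_{\Gamma\setminus\{\emptyset\}}|b(z+y)|\,|D_y\chi_R(z)|\,dy,\qquad Mb:=\sup_RM_Rb.
\]

\begin{lemma}\label{l:M}
For $0\le q\le K$, one has $\tn{(Mb)|_{\Z^q}}_p\le C\sum_{r>q}\tn{b|_{\Z^r}}_p$. If $b\in\cK^p$, then $M_Rb\to0$ a.e.\ as $R\to\infty$.
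\end{lemma}

\begin{proof}
Consider the contribution of $|z|=q$ and $|y|=n\geq1$, where $q+n\le K$. For $L\subset[n]$, let $\phi_R(y_L)$ be the $L^2$ norm of $D_y\chi_R(z)$ in the variables of $y$ outside $L$. Lemma \ref{l:chi} gives
\[
\|\phi_R\|_\infty\le C,\qquad\|\phi_R\|_2\le C\min\{1,S(z)/R\}.
\]
If $p\geq2$, take $L=\emptyset$. The contribution is at most $C\min\{1,S(z)/R\}\,\|b(z+\cdot)\|_{L^2(\mu^n)}$. As a function of $z$, the last factor has the same norm $\|\cdot\|_{p,J}$ as $b|_{\Z^{q+n}}$, for every $J\subset[q]$. Both claims follow.

If $p<2$, it suffices to treat a function $\beta(z,y)$ with $\|\beta\|_{p,J\cup L}<\infty$, where $J$ indexes variables of $z$ and $L$ indexes variables of $y$. Let $\psi(z,y_L)$ be its $L^2$ norm in the other variables of $y$. Since $p'>2$, its contribution is at most
\[
\int\psi(z,\cdot)\,\phi_R\,d\mu^{|L|}\le C\|\psi(z,\cdot)\|_{p}.
\]
By Minkowski's inequality, the right-hand side has norm $\|\cdot\|_{p,J}$ at most $C\|\beta\|_{p,J\cup L}$. The left-hand side tends to zero for a.e.\ $z$, because $\phi_R$ is bounded in $L^{p'}$ and tends to zero in $L^2$, and $L^p\cap L^2$ is dense in $L^p$.
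\end{proof}

\subsection{A general statement}

\begin{theorem}\label{t:general}
In the setting of {\bf Problem A}, put $h^*(z):=\sup_R|h^R(z)|$ and $h_*(z):=\inf_{R\geq S(z)}|h^R(z)|$. For every $p\in[1,\infty)$,
\[
\|\Phi\|_p\asymp\tn{h_*}_p\asymp\tn{h^*}_p.
\]
If these quantities are finite, then $h^R(z)\to\E[D_z\Phi]$ for a.e.\ $z$.
\end{theorem}

\begin{proof}
Let $R\le R'$. By Proposition \ref{p:local}, both $I(h^R)$ and $I(T_Rh^{R'})$ equal $\Phi$ on $\Omega_R$. Both kernels vanish on $\{S>R\}$, so Lemma \ref{l:unique} gives $h^R=T_Rh^{R'}$. Isolating the term $y=\emptyset$, we get $|h^R-h^{R'}|\le Mh^*$ a.e.\ on $\{S\le R\}$. Therefore
\[
h^*\le h_*+Mh^*\qquad\text{a.e.}
\]
By Lemma \ref{l:M} and downward induction on $q$, starting from $q=K$, we obtain $\tn{h^*}_p\le C\tn{h_*}_p$.

Next, Propositions \ref{p:local} and \ref{p:iso} give $\|\Phi\one_{\Omega_R}\|_p\le\|I(h^R)\|_p\le C\tn{h^*}_p$. Letting $R\to\infty$ yields $\|\Phi\|_p\le C\tn{h^*}_p$.

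Finally, suppose that $\Phi\in L^p(\P)$. Then $\Phi=I(g)$, where $g(z):=\E[D_z\Phi]$ belongs to $\cK^p$. Since $|T_Rb|\le|b|+Mb$, the operator $T_R$ is bounded on $\cK^p$. Approximating $g$ by elementary kernels, we infer from Proposition \ref{p:local} that $I(T_Rg)=\Phi=I(h^R)$ on $\Omega_R$. By Lemma \ref{l:unique}, $h^R=T_Rg$. Hence $|h^R-g|\le M_Rg$ on $\{S\le R\}$, and $h^R\to g$ a.e.\ by Lemma \ref{l:M}. In particular $h_*\le|g|$, so $\tn{h_*}_p\le C\|\Phi\|_p$.
\end{proof}

\begin{remark}\label{r:recover}
Under \eqref{e:aloc}, dominated convergence gives $h^R\to h$, and thus $h_*\le|h|$, a.e.\ on $\Gamma\setminus\{\emptyset\}$. The number $h_*(\emptyset)$ is always finite, and $h|_{\Z^K}$ is always square-integrable. So Theorem \ref{t:general} contains the second assertion of Theorem \ref{t:CP}.
\end{remark}

\subsection{End of the proof of Theorem \ref{t:main}}

Since $h_*\le|h^\sharp|\le h^*$, {\bf Part II} follows from Theorem \ref{t:general}. Its case $p=2$ is the equivalence of {\bf (i)} and {\bf (iv)}. Theorem \ref{t:division} allows us to remove the factors one at a time, so {\bf (i)} implies {\bf (ii)}. By Proposition \ref{p:two} and induction on $j$, {\bf (ii)} implies {\bf (iii)}, and {\bf (iii)} implies $F_1\cdots F_j=I(g_j)$ for all $j$, hence {\bf (i)}. In that case $h^R\to g_m$ a.e.\ by Theorem \ref{t:general}, and in $L^2(\Gamma)$ because $h^*\in L^2(\Gamma)$. \qed

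\section{The classical diagrams (and proof of Theorem \ref{t:classical})}\label{s:classical}

\subsection{Convergent diagrams}

Let $h^{[j]}$ be the function \eqref{e:h} built from $a_1,\dots,a_j$. Thus $h^{[1]}=a_1$ and $h^{[m]}=h$.

\begin{lemma}\label{l:assoc}
Suppose that the diagrams of $a_1,\dots,a_m$ with $z\neq\emptyset$ converge. Then all diagrams of $a_1,\dots,a_j$ converge for $j<m$, and
\[
h^{[j]}=h^{[j-1]}\diamond a_j\quad\text{a.e.},\qquad j=2,\dots,m.
\]
For $j=m$, the point $z=\emptyset$ is included only if the corresponding diagrams converge.
\end{lemma}

\begin{proof}
Each $a_i$ is nonzero on some $\Z^k$ with $k\geq1$. Multiplying a diagram of $|a_1|,\dots,|a_j|$ by such components of $|a_{j+1}|,\dots,|a_m|$, in new free variables, gives a diagram of $|a_1|,\dots,|a_m|$ with $z\ne\emptyset$. This proves the first claim.

Given a cover $(w_1,\dots,w_j)$ of $z+u$ with $y(w)=\emptyset$, put
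\[
v:=u\cap w_j,\qquad z'':=z\cap w_j,\qquad z':=z\cap(w_1\cup\dots\cup w_{j-1}).
\]
Then $z'\cup z''=z$, and $(w_1,\dots,w_{j-1})$ is a cover of $(z'+v)+(u\setminus v)$ in which every point of $u\setminus v$ occurs at least twice. This correspondence is bijective. The identity follows from \eqref{e:sumint} and Fubini's theorem, on integrating first over $u\setminus v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:classical}{\bf (a)}]
By Theorem \ref{t:main}, the kernels $g_j$ are well defined and $\Phi=I(g_m)$. Lemma \ref{l:assoc} and induction give $h^{[j]}=g_j$, with the stated proviso for $j=m$ and $z=\emptyset$.
\end{proof}

For kernels $H$ and $f$ supported in $\Z^q$ and $\Z^k$, write $(H\odot f)(x):=\sum_{z\subset x}H(z)f(x\setminus z)$. This is a constant multiple of the symmetrized tensor product.

\begin{lemma}\label{l:tensor}
Let $H$ be real-valued, and let $f\in L^2(\Gamma)$ be nonzero. If $H\odot f\in L^2(\Gamma)$, then $H\in L^2(\Gamma)$.
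\end{lemma}

\begin{proof}
We may assume $q,k\geq1$. All norms are those of $L^2(\Gamma)$. If $H$ is already known to be square-integrable, then \eqref{e:sumint} gives
\begin{equation}\label{e:bombieri}
\|H\odot f\|^2=\iint\Big(\int H(z+v)f(y+v)\,dv\Big)^2dz\,dy\geq\|H\|^2\|f\|^2,
\end{equation}
where the inequality keeps only $|z|=q$. This is Bombieri's inequality \cite{BBEM}.

In general, choose $\rho>0$ such that $\nu:=\rho\mu$ is a probability measure. By absolute continuity, there is $\theta\in(0,1)$ such that, for measurable $E\subset\Z^k$,
\[
\nu^k(E)\le2^{q+k}\theta\quad\Longrightarrow\quad\int_Ef^2\,dy\le2^{-q-k-2}\|f\|^2.
\]
For $t>0$ and $|x|\le q$, set
\[
A_t:=\Big\{z\in\Z^q:H(z)^2>t\prod_j\rho(z_j)\Big\},\qquad\alpha_t(x):=\theta^{|x|-q}\,\nu^{q-|x|}\{y:x+y\in A_t\}.
\]
For $x\in\Gamma$, let $\psi_t(x):=1$ if $\alpha_t(v)<1$ for all $v\subset x$ with $|v|\le q$, and $\psi_t(x):=0$ otherwise. Then $\psi_t\uparrow1$ as $t\to\infty$. The kernel $H_t:=H\psi_t$ is square-integrable, because it vanishes on $A_t$.

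We have $\int\alpha_t(x+v)\,\nu^j(dv)=\theta^j\alpha_t(x)$ for $|x|+j\le q$. So, if $z\in\Z^q$ and $\psi_t(z)=1$, Markov's inequality gives $\nu^k\{y:\psi_t(z+y)=0\}\le2^{q+k}\theta$. Therefore
\[
\|(1-\psi_t)(H_t\odot f)\|^2\le2^{q+k}\iint H_t(z)^2f(y)^2\big(1-\psi_t(z+y)\big)\,dy\,dz\le\tfrac14\|H_t\|^2\|f\|^2.
\]
On $\{\psi_t=1\}$ we have $H_t\odot f=H\odot f$. Applying \eqref{e:bombieri} to $H_t$ thus gives $\|H_t\|\,\|f\|\le2\|H\odot f\|$. Let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:classical}{\bf (b)}]
Let $H$ be a symmetrized diagram of $f_1,\dots,f_{m-1}$; it converges by Lemma \ref{l:assoc}. Then $H\odot f_m$ is a constant multiple of a symmetrized diagram of $f_1,\dots,f_m$ with $z\neq\emptyset$. By Lemma \ref{l:tensor}, $H$ is square-integrable. Iterating, we find that $h^{[j]}\in L^2(\Gamma)$ for all $j<m$, while $h^{[m]}$ is square-integrable on $\Gamma\setminus\{\emptyset\}$ by assumption. By Lemma \ref{l:assoc}, condition {\bf (iii)} of Theorem \ref{t:main} holds.
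\end{proof}

\subsection{A square-integrable product with divergent diagrams}

\begin{proof}[Proof of Theorem \ref{t:classical}{\bf (c)}]
Let $\mu$ be Lebesgue measure on $\Z=\R$. Recall that a product of multiple integrals over disjoint regions is the multiple integral of the tensor product of the kernels.

{\em Step 1: a building block.} For $\eps\le1$, an {\em $\eps$-block} consists of four disjoint sets $A_1,\dots,A_4$, each of measure $\eps$. Split them into $1,1,2,3$ equal parts, respectively. This gives seven {\em cells} $E_1,\dots,E_7$. Split each cell into halves $E_l^\pm$ of equal measure, and put
\[
X:=\prod_{l=1}^7\big(\eta(E_l^+)-\eta(E_l^-)\big),\qquad Y:=\prod_{1\le i<j\le4}\big(\eta(A_j)-\eta(A_i)\big).
\]
Then $X$ lies in the seventh chaos. The variable $I_j(\one_{A_i}^{\otimes j})$ is a monic Charlier polynomial of degree $j$ in $\eta(A_i)$, whose coefficients do not depend on $i$. By the Vandermonde formula,
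\[
Y=\det\big(I_j(\one_{A_i}^{\otimes j})\big)_{1\le i\le4,\ 0\le j\le3},
\]
so $Y$ lies in the sixth chaos.

The block must contain at least $7$ points if $X\neq0$, and at least $0+1+2+3=6$ points if $Y\neq0$. If $XY\neq0$, the four counts $\eta(A_i)$ are distinct and positive, so the block contains at least $10$ points. Both variables are bounded by a polynomial in the number of points, which is Poisson with mean $4\eps$. Hence
\begin{equation}\label{e:XY}
\E[X^2]=O(\eps^7),\qquad\E[Y^{2r}]=O(\eps^6),\qquad\E[X^2Y^{2r}]=O(\eps^{10}),\qquad r=1,2.
\end{equation}
Since $X$ vanishes on configurations of fewer than seven points, its kernel at $x\in\Z^7$ is $D_xX(\emptyset)=X(x)$. Likewise, the kernel of $Y$ at $x\in\Z^6$ is $Y(x)$.

{\em Step 2: the factors.} Let $\eps_n:=n^{-1/14}$. For each $n\geq1$ take three $\eps_n$-blocks, with variables $X_{n,i},Y_{n,i}$, $i=1,2,3$. Choose all blocks disjoint from each other and from $[0,1]$. Set
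\[
\xi_{n,i}:=n^{1/6}X_{n,i}\prod_{j\neq i}Y_{n,j},\qquad G_i:=\sum_{n\geq1}\xi_{n,i}.
\]
By \eqref{e:XY} and independence, for $|J|=1,2,3$ the expectation $\E\prod_{i\in J}\xi_{n,i}^2$ is, respectively,
\[
O(n^{1/3-19/14}),\qquad O(n^{2/3-26/14}),\qquad O(n^{1-30/14}).
\]
All three sequences are summable. In particular, $G_i$ is a multiple integral of order $19$. Its kernel is integrable, since $\sum_nn^{1/6}\eps_n^{19}<\infty$.

Expand $\E\prod_{i=1}^3(\sum_{n\le N}\xi_{n,i})^2$, grouping the six factors according to their index $n$. Different groups are independent, and a group of size one has mean zero. Any other group is a product $\prod_{i\in J}\xi_{n,i}\prod_{i\in J'}\xi_{n,i}$ with nonempty $J,J'\subset[3]$. Its absolute mean is summable in $n$, by Cauchy--Schwarz. The expectation is thus bounded in $N$, and $G_1G_2G_3\in L^2(\P)$ by Fatou's lemma. Put
\[
F_1:=\big(\eta([0,1])-1\big)G_1,\qquad F_2:=G_2,\qquad F_3:=G_3.
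\]
These are multiple integrals of orders $20,19,19$ with kernels in $L^1\cap L^2$, and $\Phi\in L^2(\P)$ by independence.

{\em Step 3: divergence.} Let $z\in[0,1]$, and let $u$ have exactly one point in each of the $21$ cells of index $n$, and no other point. Consider a cover $w$ of $z+u$ with $a_w\ne0$. The point $z$ belongs to $w_1$ only. In the $i$th block, $w_i$ contains all seven points, and each of the other two subtuples contains six.

The counts in a block are $(1,1,2,3)$. For $Y$ not to vanish, the omitted point must be the one in $A_1$ or the one in $A_2$, which gives $Y=12$ or $Y=-12$. The condition $y(w)=\emptyset$ says that the two subtuples omit different points. So each block admits two choices, and both contribute $-144$ times the same value $\pm1$ of $X$. Consequently,
\[
\Big|\sum_{w:\,y(w)=\emptyset}a_w\Big|=288^3\,n^{1/2}.
\]
The set of such $u$ has measure $c\,\eps_n^{21}=c\,n^{-3/2}$, where $c>0$ does not depend on $n$. These sets are disjoint and $\sum_nn^{-1}=\infty$. Hence the integrand of \eqref{e:h} is not integrable for any $z\in[0,1]$.
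\end{proof}

\end{document}
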